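\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\widehat{\mathcal L}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Navier--Stokes equations with coherently decaying forces]{A short proof of the asymptotic expansion for the Navier--Stokes equations with coherently decaying forces}
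\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, long-time behavior, asymptotic expansions, Gevrey spaces}
\subjclass[2020]{35Q30; 76D05; 35C20; 41A60}

\begin{document}

\begin{abstract}
We consider the three-dimensional periodic Navier--Stokes equations with a decaying force that has an asymptotic expansion in complex powers of $e^t$, $t$, $\ln t$, $\ln\ln t,\ldots$. Hoang proved that all Leray--Hopf weak solutions then share one expansion of the same kind in Gevrey--Sobolev spaces. We give a short, self-contained proof. A single contraction argument shows that every Leray--Hopf weak solution differs from a decaying approximate solution by at most a multiple of the bound on its residual. The theorem follows by substituting the truncated expansion into the equations. Power, logarithmic and iterated logarithmic decay are treated together, and slightly less regularity is required of the force.
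\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The velocity $u(x,t)\in\R^3$ and the pressure $\pi(x,t)\in\R$ of an incompressible fluid of viscosity $\nu>0$, driven by a body force $f(x,t)$, obey the Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_t u+(u\cdot\nabla)u-\nu\Delta u=-\nabla\pi+f,\qquad \operatorname{div}u=0
\qquad\text{on }\R^3\times(0,\infty).
\end{equation}
We are interested in spatially periodic solutions and their behavior as $t\to\infty$.

For potential forces, Foias and Saut \cite{FS87} expanded regular solutions in decaying exponentials with polynomial coefficients. Hoang and Martinez carried this expansion over to Gevrey spaces \cite{HM1} and to exponentially decaying non-potential forces \cite{HM2}. Cao and Hoang treated forces with power decay \cite{CaH1}, and then more general systems of decaying functions \cite{CaH2}.

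Building on his work on ordinary differential equations \cite{H5}, Hoang \cite{H6} allowed the coefficients of the expansion to oscillate. Let $\psi(t)$ be one of $t,\ln t,\ln\ln t,\ldots$, and suppose that
\[
f(t)\sim\sum_{n=1}^\infty \phi_n(t)\psi(t)^{-\mu_n}
\]
in a Gevrey--Sobolev space $G_{\alpha,\sigma}$ with $\alpha\ge1/2$. Here each $\phi_n$ is a combination of products of complex powers of $e^t,t,\ln t,\ldots$, and grows more slowly than any positive power of $\psi$. His main theorems \cite[Theorems 6.7 and 6.11]{H6} state that every Leray--Hopf weak solution satisfies
\[
u(t)\sim\sum_{n=1}^\infty \xi_n(t)\psi(t)^{-\mu_n}
\]
in $G_{\alpha+1-\rho,\sigma}$ for all $\rho\in(0,1)$. The $\xi_n$ are of the same type as the $\phi_n$ and are computed from them by an explicit recursion.

The proof in \cite{H6} has three layers. The first is a theorem on eventual Gevrey regularity and decay, quoted from \cite[Theorem 3.4]{CaH2}, which rests on Gevrey energy estimates, a continuity argument and a bootstrap. The second is an asymptotic approximation theorem for the linearized equations \cite[Theorem 5.1]{H6}. The third is an induction that extracts the terms of the expansion from the solution one at a time. The later extension \cite{H7} also proceeds term by term through the linearized equations.

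The purpose of this paper is to replace the three layers by one estimate. We restart the solution at a late time when its $H^1$ norm is small, and solve for its difference from the truncated expansion by the contraction principle. The norm used for the contraction is the $H^1$ norm at the restarting time. After a fixed delay it becomes the norm of $G_{\alpha+1-\rho,\sigma}$ divided by the desired rate of decay. Hence membership of the fixed point in the ball gives the regularity and the remainder estimate at once. The functions in the expansion play no role in this argument; they enter only through a finite algebraic identity. We recover the theorems of \cite{H6} in full, and for all $\alpha\ge0$. No result of \cite{H6} or its predecessors is used. The external tools are the Sobolev embeddings and Banach's fixed point theorem.

The ingredients have well-known origins. The function classes, the operators acting on them and the recursion are Hoang's \cite{H5,H6}. Restarting at a time of small gradient and identifying a weak solution with a strong one go back to Leray \cite{Leray}; see also Serrin \cite{Serrin}. The contraction scheme is that of Fujita and Kato \cite{FK}. Exponential Fourier weights that grow in time, and the majorization in Lemma \ref{bilinear}, are due to Foias and Temam \cite{FT}. Such weights were combined with fixed point arguments in \cite{BS,BBT}, and a weight that stops growing after a finite time is used in \cite{CaH2}. Controlling a solution of the NSE by the residual of an approximate solution is the principle behind the a posteriori estimates of \cite{CCRT,MP}. Our contribution is to combine these ideas in one norm, which makes the earlier three steps unnecessary.

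Section \ref{prelim} fixes the setting and proves two classical lemmas. Section \ref{class} describes the expansions. Section \ref{approx} contains the contraction argument. The main theorem is stated and proved in Section \ref{results}, and Section \ref{realsec} restates it with sines and cosines.

\section{Preliminaries on the NSE}\label{prelim}

We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The symbols $\bigo$ and $o$ refer to the limit $t\to\infty$.

\subsection{The functional setting}
We use the standard framework; see \cite{Temam}. The period box is $\Omega=(0,\ell_1)\times(0,\ell_2)\times(0,\ell_3)$. After a rescaling, $\nu=1$ and $\max_j\ell_j=2\pi$. Every vector $k$ in
\[
\Gamma=\Big(\prod_{j=1}^3\frac{2\pi}{\ell_j}\Z\Big)\setminus\{0\}
\]
then satisfies $|k|\ge1$. Divergence-free fields with zero average are the series
\[
v=\sum_{k\in\Gamma}\widehat v_k e^{ik\cdot x},\qquad \widehat v_k\in\C^3,\quad k\cdot\widehat v_k=0,
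\]
and their $L^2$ norm is $|v|=(|\Omega|\sum_k|\widehat v_k|^2)^{1/2}$. The real fields with $|v|<\infty$ form the space $H$.

If $W$ is a function on $[1,\infty)$, then $Wv$ denotes the series with coefficients $W(|k|)\widehat v_k$. The Stokes operator $A=-\Delta$ corresponds to $W(y)=y^2$, and functions of $A$ are defined accordingly. For $\alpha,\sigma\ge0$, the Gevrey--Sobolev space is
\[
G_{\alpha,\sigma}=\{v\in H:|v|_{\alpha,\sigma}<\infty\},\qquad
|v|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}v|.
\]
Dropping the requirement that $v$ be real gives $G_{\alpha,\sigma}+iG_{\alpha,\sigma}$, with the same formula for the norm. The space $V=G_{1/2,0}$ has the norm $\|v\|=|A^{1/2}v|\ge|v|$, and its dual has the norm $\|v\|_{V'}=|A^{-1/2}v|$. Both the inner product of $H$ and the pairing of $V'$ with $V$ are written $\ip{\cdot,\cdot}$.

For real or complex fields with $\|v\|,\|w\|<\infty$, let $B(v,w)$ be the Leray projection of $(v\cdot\nabla)w$. Thus
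\begin{equation}\label{Bcoef}
\widehat{B(v,w)}_k=i\,\Pi_k\sum_{j+l=k}(\widehat v_j\cdot l)\,\widehat w_l,
\end{equation}
where $\Pi_k$ is the orthogonal projection onto $k^\perp$. Integration by parts gives
\begin{equation}\label{skew}
\ip{B(v,w),\widetilde w}=-\ip{B(v,\widetilde w),w}\qquad\text{for }v,w,\widetilde w\in V.
\end{equation}
As in \cite{H6}, we assume throughout that $f\in L^\infty_{\rm loc}([0,\infty),H)$, and write \eqref{nse} as
\begin{equation}\label{fnse}
u'+Au+B(u,u)=f .
\end{equation}

\begin{definition}
A Leray--Hopf weak solution is a weakly continuous function $u:[0,\infty)\to H$, with $u\in L^2_{\rm loc}([0,\infty),V)$ and $u'\in L^{4/3}_{\rm loc}([0,\infty),V')$, that solves \eqref{fnse} in the sense of $V'$-valued distributions and satisfies
\begin{equation}\label{energy}
\frac12|u(t)|^2+\int_T^t\|u\|^2\dd\tau\le\frac12|u(T)|^2+\int_T^t\ip{f,u}\dd\tau\qquad\text{for all }t\ge T,
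\end{equation}
for $T=0$ and for almost every $T>0$. We call $T$ a good time for $u$ if \eqref{energy} holds.
\end{definition}

\subsection{A weighted estimate for the nonlinearity}
By a \emph{weight} we mean a nondecreasing function $W:[0,\infty)\to[1,\infty)$ such that $W(y+y')\le W(y)W(y')$ for all $y,y'\ge0$.

\begin{lemma}\label{bilinear}
There is $c_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{BW}
\|A^{-3/4}WB(v,w)\|\le c_0\|Wv\|\,\|Ww\|
\end{equation}
for every weight $W$ and all real or complex fields $v,w$ with $\|Wv\|,\|Ww\|<\infty$.
\end{lemma}

\begin{proof}
Let $g$ and $h$ be the scalar functions with Fourier coefficients $W(|k|)|\widehat v_k|$ and $|k|W(|k|)|\widehat w_k|$, $k\in\Gamma$. Since $W(|j+l|)\le W(|j|)W(|l|)$, formula \eqref{Bcoef} gives
\[
W(|k|)\,\big|\widehat{B(v,w)}_k\big|\le\widehat{(gh)}_k .
\]
We use the embedding $L^{3/2}\subset H^{-1/2}$, which is dual to $H^{1/2}\subset L^3$, then H\"older's inequality, and then $H^1\subset L^6$. With constants depending only on $\Omega$,
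\[
|A^{-1/4}WB(v,w)|\le C\|gh\|_{H^{-1/2}}\le C'\|g\|_{L^6}\|h\|_{L^2}\le c_0\|Wv\|\,\|Ww\| .
\]
The left-hand side is that of \eqref{BW}.
\end{proof}

The weights $W=1$ and $W(y)=(1+y)^{2\alpha+1}e^{\sigma y}$ give, for $\alpha,\sigma\ge0$,
\begin{equation}\label{Bspecial}
\|B(v,w)\|_{V'}\le c_0\|v\|\,\|w\|,\qquad
|B(v,w)|_{\alpha,\sigma}\le C_\alpha|v|_{\alpha+1,\sigma}|w|_{\alpha+1,\sigma}.
\end{equation}

\subsection{Restarting a weak solution}
The next lemma is classical \cite{Leray,Serrin}. We include the proof, which is short in the case we need.

\begin{lemma}\label{restart}
Let $u$ be a Leray--Hopf weak solution.
\begin{enumerate}[label=\rm(\roman*)]
\item If $|f(t)|\to0$, there are good times $T_n\to\infty$ with $\|u(T_n)\|\to0$.
\item Let $T$ be a good time. Let $v:[T,\infty)\to V$ satisfy $v(T)=u(T)$ and $\|v(t)\|\le1/c_0$ for all $t\ge T$. Suppose that the Fourier coefficients of $v$ are locally absolutely continuous, and that $v$ solves \eqref{fnse} coefficientwise almost everywhere. Then $u=v$ on $[T,\infty)$.
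\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $2\ip{f,u}\le|f|^2+\|u\|^2$, inequality \eqref{energy} with $T=0$ gives
\[
\int_0^t\|u\|^2\dd\tau\le|u(0)|^2+\int_0^t|f|^2\dd\tau=o(t).
\]
So the average of $\|u\|^2$ over $[n,2n]$ tends to zero. Choose a good time $T_n\in[n,2n]$ at which $\|u\|^2$ does not exceed this average.

(ii) By \eqref{fnse} and \eqref{Bspecial}, $v'$ is locally bounded in $V'$. For $w=u$ and for $w=v$,
\[
\ip{w(t),v(t)}-\ip{w(T),v(T)}=\int_T^t\big(\ip{w',v}+\ip{v',w}\big)\dd\tau .
\]
Indeed, this holds for the Fourier sums over $|k|\le R$. We may let $R\to\infty$ because the integrands are dominated by the integrable function $\|w'\|_{V'}\|v\|+\|v'\|_{V'}\|w\|$.

Put $d=u-v$, so that $\frac12|d|^2=\frac12|u|^2+\frac12|v|^2-\ip{u,v}$. Apply \eqref{energy} to the first term, and the two identities above, with \eqref{fnse}, to the other two. The force cancels, and \eqref{skew} gives
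\[
\frac12|d(t)|^2+\int_T^t\|d\|^2\dd\tau
\le\int_T^t\big(\ip{B(u,u),v}+\ip{B(v,v),u}\big)\dd\tau
=-\int_T^t\ip{B(d,v),d}\dd\tau .
\]
By \eqref{Bspecial}, $|\ip{B(d,v),d}|\le c_0\|v\|\,\|d\|^2\le\|d\|^2$. Hence $d(t)=0$.
\end{proof}

\section{The class of asymptotic expansions}\label{class}

\subsection{Definitions}
Let $L_{-1}(t)=e^t$, $L_0(t)=t$, and $L_{j+1}(t)=\ln L_j(t)$ for $j\ge0$. Each $L_j$ is defined and positive for large $t$, and
\begin{equation}\label{logs}
\frac{L_j'}{L_j}=\frac1{L_0L_1\cdots L_j}\quad(j\ge0),\qquad
L_l(t)=o(L_j(t)^\delta)\quad(l>j,\ \delta>0).
\end{equation}
From now on we fix $\sigma\ge0$ and $m\in\Z_+$, and set $\psi=L_m$. The cases $m=0$, $m=1$ and $m\ge2$ correspond to power, logarithmic and iterated logarithmic decay.

For an integer $M\ge m$, $z=(z_{-1},\ldots,z_M)\in(0,\infty)^{M+2}$ and $\beta=(\beta_{-1},\ldots,\beta_M)\in\C^{M+2}$, let $z^\beta=\prod_jz_j^{\beta_j}$. For a function $p$ of $z$ and large $t$, we abbreviate
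\[
p[t]=p(\LL_M(t)),\qquad \LL_M(t)=(L_{-1}(t),L_0(t),\ldots,L_M(t)).
\]

\begin{definition}\label{Pdef}
For $M\ge m$, $\mu>0$ and $\alpha\ge0$, the class $\PP(M,\mu,\alpha)$ consists of the finite sums
\begin{equation}\label{pform}
p(z)=\sum_\beta z^\beta\xi_\beta,\qquad \xi_\beta\in G_{\alpha,\sigma}+iG_{\alpha,\sigma},
\end{equation}
such that $p(z)$ is a real field for every $z$, and every exponent $\beta$ satisfies
\[
\Re\beta_j=0\quad(-1\le j<m),\qquad \Re\beta_m=-\mu .
\]
\end{definition}

The functions $z^\beta$ are linearly independent. Hence $p$ determines its coefficients, and the reality of $p$ is equivalent to $\xi_{\bar\beta}=\overline{\xi_\beta}$ for all $\beta$. So $\PP(M,\mu,\alpha)$ is the class $\mathscr P_m(M,-\mu,G_{\alpha,\sigma,\C},G_{\alpha,\sigma})$ of \cite{H6}. It is a real vector space. Appending zeros to the exponents embeds it in $\PP(M',\mu,\alpha)$ for $M'\ge M$, without changing $p[t]$.

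\begin{definition}\label{expdef}
Given $0<\mu_1<\mu_2<\cdots\to\infty$, we write $g(t)\sim\sum_{n\ge1}g_n(t)$ in a normed space $X$ if for each $N\in\N$ there is $\lambda>\mu_N$ such that
\[
\Big\|g(t)-\sum_{n=1}^Ng_n(t)\Big\|_X=\bigo(\psi(t)^{-\lambda}).
\]
\end{definition}

\subsection{Operators and their properties}
For $p\in\PP(M,\mu,\alpha)$ as in \eqref{pform}, define, following \cite{H5,H6},
\begin{gather*}
\mathcal Mp=\sum_\beta\beta_{-1}z^\beta\xi_\beta,\qquad
\mathcal Rp=\sum_\beta\sum_{j=0}^M\frac{\beta_j}{z_0z_1\cdots z_j}\,z^\beta\xi_\beta,\\
\mathcal Zp=\sum_\beta z^\beta(A+\beta_{-1})^{-1}\xi_\beta .
\end{gather*}
In \cite{H6} these are called $\mathcal M_{-1}$, $\mathcal R$ and $\mathcal Z_{A_\C}$. The resolvent multiplies the $k$-th Fourier coefficient by $(|k|^2+\beta_{-1})^{-1}$. Since $\Re\beta_{-1}=0$, this factor has modulus at most $|k|^{-2}$.

\begin{lemma}\label{algebra}
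Let $p\in\PP(M,\mu,\alpha)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $|p[t]|_{\alpha,\sigma}=\bigo(\psi(t)^{-\lambda})$ for every $\lambda<\mu$.
\item For large $t$, the function $p[t]$ is $C^1$ in $G_{\alpha,\sigma}$, with derivative $(\mathcal Mp+\mathcal Rp)[t]$.
\item If $m=0$, then $\mathcal Rp\in\PP(M,\mu+1,\alpha)$. If $m\ge1$, then $|(\mathcal Rp)[t]|_{\alpha,\sigma}=\bigo(\psi(t)^{-\lambda})$ for every $\lambda\in\R$.
\item $\mathcal Zp\in\PP(M,\mu,\alpha+1)$ and $(A+\mathcal M)\mathcal Zp=p$.
\item If $q\in\PP(M,\mu,\alpha+1)$ and $\widetilde q\in\PP(M,\widetilde\mu,\alpha+1)$, then $B(q,\widetilde q)\in\PP(M,\mu+\widetilde\mu,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\LL_M(t)^\beta|=\psi(t)^{-\mu}\prod_{j>m}L_j(t)^{\Re\beta_j}$, so (i) follows from \eqref{logs}. Part (ii) follows from \eqref{logs} and the product rule.

The three operators commute with complex conjugation, so they preserve reality. In every term, $\mathcal R$ leaves the exponent of $z_{-1}$ unchanged and lowers that of $z_0$ by one. This proves (iii) for $m=0$. For $m\ge1$, it shows that the norm of each term of $(\mathcal Rp)[t]$ is a constant times $t^{-1}$ times real powers of $L_1,\ldots,L_M$. This is $\bigo(t^{-1/2})$, which proves (iii) in this case too.

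Part (iv) follows from the bound on the resolvent. For (v), exponents add under multiplication, $B$ maps real fields to real fields, and the coefficients lie in the stated space by \eqref{Bspecial}.
\end{proof}

\section{Asymptotic approximation of solutions of the NSE}\label{approx}

The following theorem contains all the analysis needed for the expansion.

\begin{theorem}\label{compare}
Let $\alpha,\sigma,T_0\ge0$, and assume $|f(t)|\to0$. Let $\phi$ be a positive $C^1$ function on $[T_0,\infty)$ with
\[
\phi(t)\to0,\qquad -\phi/4\le\phi'\le0 .
\]
Let $U\in C^1([T_0,\infty),G_{\alpha+1,\sigma})$ satisfy $|U(t)|_{\alpha+1,\sigma}\to0$, and suppose that its residual
\[
r=f-U'-AU-B(U,U)
\]
satisfies $|r(t)|_{\alpha,\sigma}=\bigo(\phi(t))$. Then, for every Leray--Hopf weak solution $u$ and every $\rho\in(0,1)$,
\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}=\bigo(\phi(t)).
\]
\end{theorem}

\begin{proof}
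The norm in the conclusion increases as $\rho$ decreases, so we may assume $\rho\le1/4$. Put
\[
\theta=1-\rho\in[3/4,1),\qquad \gamma=2\alpha+2\theta-1>0,\qquad W(y)=(1+y)^\gamma e^{\sigma y}.
\]
Since $|k|\le1+|k|\le2|k|$ on $\Gamma$,
\begin{equation}\label{equiv}
|v|_{\alpha+\theta,\sigma}\le\|Wv\|\le2^\gamma|v|_{\alpha+\theta,\sigma},\qquad
\|A^{-\theta}Wv\|\le2^\gamma|v|_{\alpha,\sigma}.
\end{equation}

\medskip
\textit{Step 1: the norm.} Let $T\ge T_0$, to be chosen later. For $t\ge T$, set
\[
W_t(y)=\min\{e^{(t-T)y/2},W(y)\},\qquad \Phi(t)=\frac{\phi(T)}{\phi(t)}\ge1,\qquad
\tn{w}=\sup_{t\ge T}\Phi(t)\|W_tw(t)\| .
\]
The function $\ln W_t$ is the minimum of two concave nondecreasing functions that vanish at $0$. It is therefore subadditive, and $W_t$ is a weight. Because $W(y)\le e^{(\gamma+\sigma)y}$,
\begin{equation}\label{ends}
W_T=1,\qquad W_t\le W,\qquad W_t=W\quad\text{for }t\ge T+2(\gamma+\sigma).
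\end{equation}
For $T\le\tau\le t$, we have $W_t(y)\le e^{(t-\tau)y/2}W_\tau(y)$ and $\Phi(t)\le e^{(t-\tau)/4}\Phi(\tau)$. For $y\ge1$, we have $y/2+1/4\le3y^2/4$. Hence the dissipation absorbs the growth of both factors:
\begin{equation}\label{key}
\Phi(t)W_t(y)\,e^{-(t-\tau)y^2}\le\Phi(\tau)W_\tau(y)\,e^{-(t-\tau)y^2/4}\qquad(y\ge1).
\end{equation}

\medskip
\textit{Step 2: the linear estimate.} For $a\in V$, and for $g$ with measurable Fourier coefficients and $\tn{A^{-\theta}g}<\infty$, define coefficientwise
\[
S(a,g)(t)=e^{-(t-T)A}a+\int_T^te^{-(t-\tau)A}g(\tau)\dd\tau .
\]
The Fourier coefficients of $S(a,g)$ are locally absolutely continuous. By \eqref{key} and Minkowski's integral inequality,
\begin{equation}\label{linear}
\tn{S(a,g)}\le\|a\|+c_1\tn{A^{-\theta}g},\qquad
c_1=\int_0^\infty\sup_{y\ge1}\big(y^{2\theta}e^{-sy^2/4}\big)\dd s .
\end{equation}
The integrand lies between $e^{-s/4}$ and $Cs^{-\theta}e^{-s/8}$. Thus $4\le c_1<\infty$, and $c_1$ is independent of $T$.

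\medskip
\textit{Step 3: the contraction.} Let $\varepsilon=1/(8c_0c_1)$. Let $\mathcal X$ be the set of functions $w:[T,\infty)\to V$ with continuous Fourier coefficients and $\tn{w}\le\varepsilon$. It is complete for the distance $\tn{w-\widetilde w}$: the coefficients of a Cauchy sequence converge uniformly, and Fatou's lemma gives convergence in norm. For $w\in\mathcal X$, define
\[
\mathcal Tw=S\big(u(T)-U(T),\ r+B(U,U)-B(U+w,U+w)\big).
\]
By \eqref{equiv}, \eqref{ends} and \eqref{linear},
\[
\tn{\mathcal T0}\le\|u(T)\|+\|U(T)\|+2^\gamma c_1\,\phi(T)\sup_{t\ge T}\frac{|r(t)|_{\alpha,\sigma}}{\phi(t)} .
\]
The right-hand side tends to zero along the good times of Lemma \ref{restart}(i). Also $\|WU(t)\|\to0$ by \eqref{equiv}. We can therefore fix a good time $T$ such that
\[
\tn{\mathcal T0}\le\varepsilon/2,\qquad \sup_{t\ge T}\|WU(t)\|\le\varepsilon .
\]
Then every $w\in\mathcal X$ satisfies
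\begin{equation}\label{small}
\|W_t(U(t)+w(t))\|\le2\varepsilon\qquad(t\ge T).
\end{equation}
For $w,\widetilde w\in\mathcal X$, write
\[
B(U+w,U+w)-B(U+\widetilde w,U+\widetilde w)=B(U+w,w-\widetilde w)+B(w-\widetilde w,U+\widetilde w).
\]
Since $\theta\ge3/4$, Lemma \ref{bilinear} with the weight $W_t$, together with \eqref{linear} and \eqref{small}, gives
\[
\tn{\mathcal Tw-\mathcal T\widetilde w}\le4c_0c_1\varepsilon\,\tn{w-\widetilde w}=\tfrac12\tn{w-\widetilde w}.
\]
In particular, $\tn{\mathcal Tw}\le\tn{\mathcal T0}+\frac12\tn{w}\le\varepsilon$. So $\mathcal T$ is a contraction of $\mathcal X$ into itself, and has a fixed point $w$.

\medskip
\textit{Step 4: identification.} Differentiating $w=\mathcal Tw$ coefficientwise shows that $v=U+w$ solves \eqref{fnse} with $v(T)=u(T)$. By \eqref{small}, $\|v(t)\|\le2\varepsilon\le1/c_0$. Lemma \ref{restart}(ii) now gives $u=U+w$ on $[T,\infty)$. Finally, for $t\ge T+2(\gamma+\sigma)$, \eqref{equiv} and \eqref{ends} yield
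\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}\le\|W_tw(t)\|\le\frac{\varepsilon}{\phi(T)}\,\phi(t).\qedhere
\]
\end{proof}

\section{Main result and proof}\label{results}

\begin{assumption}\label{force}
Let $\alpha\ge0$. The numbers $0<\mu_1<\mu_2<\cdots$ tend to infinity, and the set $\{\mu_n:n\in\N\}$ is closed under addition. If $m=0$, it is also closed under adding $1$. There are integers $m\le M_1\le M_2\le\cdots$ and functions $p_n\in\PP(M_n,\mu_n,\alpha)$ such that
\begin{equation}\label{fexp}
f(t)\sim\sum_{n=1}^\infty p_n[t]\quad\text{in }G_{\alpha,\sigma}.
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{force}, the recursion
\begin{equation}\label{qn}
q_n=\mathcal Z\Big(p_n-\sum_{\mu_j+\mu_l=\mu_n}B(q_j,q_l)-\chi_n\Big),\qquad
\chi_n=\begin{cases}\mathcal Rq_j&\text{if $m=0$ and $\mu_j+1=\mu_n$,}\\ 0&\text{if $m\ge1$ or no such $j$ exists,}\end{cases}
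\end{equation}
defines functions $q_n\in\PP(M_n,\mu_n,\alpha+1)$. Every Leray--Hopf weak solution $u$ satisfies
\begin{equation}\label{remainder}
\Big|u(t)-\sum_{n=1}^Nq_n[t]\Big|_{\alpha+1-\rho,\sigma}=\bigo(\psi(t)^{-\lambda})
\end{equation}
for all $N\in\N$, $\lambda\in(0,\mu_{N+1})$ and $\rho\in(0,1)$. In particular,
\[
u(t)\sim\sum_{n=1}^\infty q_n[t]\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for every }\rho\in(0,1).
\]
\end{theorem}

For $\alpha\ge1/2$, the case $m=0$ is \cite[Theorem 6.7]{H6}, where one may take any $\delta_N\in(0,\mu_{N+1}-\mu_N)$. The case $m\ge1$ is \cite[Theorem 6.11]{H6}.

\begin{proof}
All indices $j,l$ in \eqref{qn} are less than $n$. By induction and Lemma \ref{algebra}(iii) and (v), the argument of $\mathcal Z$ belongs to $\PP(M_n,\mu_n,\alpha)$. Lemma \ref{algebra}(iv) then gives $q_n\in\PP(M_n,\mu_n,\alpha+1)$ and
\begin{equation}\label{order}
(A+\mathcal M)q_n+\chi_n+\sum_{\mu_j+\mu_l=\mu_n}B(q_j,q_l)=p_n .
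\end{equation}

Fix $N$ and $\lambda\in(0,\mu_{N+1})$. We verify the hypotheses of Theorem \ref{compare} for
\[
U(t)=\sum_{n=1}^Nq_n[t],\qquad \phi=\psi^{-\lambda}.
\]
By \eqref{logs}, $\phi'/\phi=-\lambda/(L_0\cdots L_m)$ lies in $[-1/4,0]$ for large $t$, and $\phi(t)\to0$. By \eqref{fexp} and Lemma \ref{algebra}(i), $|f(t)|\to0$ and $|U(t)|_{\alpha+1,\sigma}\to0$. By Lemma \ref{algebra}(ii), $U$ is $C^1$ in $G_{\alpha+1,\sigma}$ for large $t$, and
\[
U'+AU+B(U,U)=\Big(\sum_{n\le N}(A+\mathcal M)q_n+\sum_{j\le N}\mathcal Rq_j+\sum_{j,l\le N}B(q_j,q_l)\Big)[t].
\]
Now sum \eqref{order} over $n\le N$. By the closure properties of $\{\mu_n\}$, this sum contains exactly once each $B(q_j,q_l)$ with $\mu_j+\mu_l<\mu_{N+1}$. If $m=0$, it also contains exactly once each $\mathcal Rq_j$ with $\mu_j+1<\mu_{N+1}$. Therefore the residual of $U$ is
\begin{equation}\label{residual}
r(t)=\Big(f(t)-\sum_{n\le N}p_n[t]\Big)-\sum_{\substack{j,l\le N\\ \mu_j+\mu_l\ge\mu_{N+1}}}B(q_j,q_l)[t]-\sum_{j\in J}(\mathcal Rq_j)[t],
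\end{equation}
where $J=\{j\le N:\mu_j+1\ge\mu_{N+1}\}$ if $m=0$, and $J=\{1,\ldots,N\}$ if $m\ge1$.

By \eqref{fexp}, the first term in \eqref{residual} is $p_{N+1}[t]+\bigo(\psi^{-\mu_{N+1}})$ in $G_{\alpha,\sigma}$. Lemma \ref{algebra}(i), (iii) and (v) now show that all three terms are $\bigo(\psi^{-\lambda})$ in $G_{\alpha,\sigma}$. Theorem \ref{compare} gives \eqref{remainder}.
\end{proof}

\begin{remark}
The proof also covers a force with only a finite expansion. For given $N$ and $\lambda\in(0,\mu_{N+1})$, hypothesis \eqref{fexp} can be replaced by the single estimate $|f(t)-\sum_{n\le N}p_n[t]|_{\alpha,\sigma}=\bigo(\psi(t)^{-\lambda})$.
\end{remark}

\section{An alternative statement}\label{realsec}

We finish with the real form of the result, which for $\alpha\ge1/2$ is \cite[Theorem 7.3]{H6}. For $M\ge m$ and a real vector space $X$, let $\mathcal P^1_m(M,X)$ consist of the finite sums of functions
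\[
z\mapsto\prod_{j=m+1}^Mz_j^{a_j}\prod_{j=0}^Ms_j(\omega_jz_j)\,\xi,\qquad
a_j,\omega_j\in\R,\quad s_j\in\{\cos,\sin\},\quad \xi\in X .
\]
Let $\mathcal P^0_m(M,X)$ be the subclass in which all $\omega_j$ vanish.

\begin{corollary}
Let $\alpha$, $(\mu_n)$ and $(M_n)$ be as in Assumption \ref{force}, and let $\kappa\in\{0,1\}$. Suppose that
\[
f(t)\sim\sum_{n=1}^\infty\widehat p_n[t]\,\psi(t)^{-\mu_n}\quad\text{in }G_{\alpha,\sigma},\qquad
\widehat p_n\in\mathcal P^\kappa_m(M_n,G_{\alpha,\sigma}).
\]
Then there are $\widehat q_n\in\mathcal P^\kappa_m(M_n,G_{\alpha+1,\sigma})$ such that every Leray--Hopf weak solution satisfies
\[
u(t)\sim\sum_{n=1}^\infty\widehat q_n[t]\,\psi(t)^{-\mu_n}\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for every }\rho\in(0,1).
\]
\end{corollary}

\begin{proof}
We have $L_{j-1}^{i\omega}=\cos(\omega L_j)+i\sin(\omega L_j)$ for $0\le j\le M$. Hence the functions $\widehat p[t]\psi(t)^{-\mu}$ with $\widehat p\in\mathcal P^1_m(M,G_{\alpha,\sigma})$ are exactly the functions $p[t]$ with $p\in\PP(M,\mu,\alpha)$ whose exponents have a real last entry $\beta_M$. In one direction, write the sines and cosines as exponentials; in the other, expand the products and take real parts. Likewise, $\mathcal P^0_m$ corresponds to exponents with all entries real.

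Convert the expansion of $f$ in this way and apply Theorem \ref{main}. By \eqref{qn}, every exponent of $q_n$ is a sum of exponents of $p_1,\ldots,p_n$, padded with zeros, and of an integer vector. Since $M_j\le M_n$ for $j\le n$, its entry of index $M_n$ is real. If $\kappa=0$, all its entries are real. Converting $q_n[t]$ back gives $\widehat q_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBT} H. Bae, A. Biswas and E. Tadmor, Analyticity and decay estimates of the Navier--Stokes equations in critical Besov spaces, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 963--991.

\bibitem{BS} A. Biswas and D. Swanson, Gevrey regularity of solutions to the 3-D Navier--Stokes equations with weighted $\ell_p$ initial data, \emph{Indiana Univ. Math. J.} 56 (2007), 1157--1188.

\bibitem{CaH1} D. Cao and L. Hoang, Long-time asymptotic expansions for Navier--Stokes equations with power-decaying forces, arXiv:1803.05502.

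\bibitem{CaH2} D. Cao and L. Hoang, Asymptotic expansions in a general system of decaying functions for solutions of the Navier--Stokes equations, arXiv:1808.10535.

\bibitem{CCRT} S. I. Chernyshenko, P. Constantin, J. C. Robinson and E. S. Titi, A posteriori regularity of the three-dimensional Navier--Stokes equations from numerical computations, \emph{J. Math. Phys.} 48 (2007), 065204.

\bibitem{FS87} C. Foias and J.-C. Saut, Linearization and normal form of the Navier--Stokes equations with potential forces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 1--47.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{FK} H. Fujita and T. Kato, On the Navier--Stokes initial value problem. I, \emph{Arch. Ration. Mech. Anal.} 16 (1964), 269--315.

\bibitem{H5} L. Hoang, Asymptotic expansions about infinity for solutions of nonlinear differential equations with coherently decaying forcing functions, arXiv:2108.03724.

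\bibitem{H6} L. Hoang, The Navier--Stokes equations with body forces decaying coherently in time, arXiv:2204.05247. Theorem numbers refer to the arXiv version.

\bibitem{H7} L. Hoang, Asymptotic expansions with subordinate variables for solutions of the Navier--Stokes equations, arXiv:2403.03132.

\bibitem{HM1} L. T. Hoang and V. R. Martinez, Asymptotic expansion in Gevrey spaces for solutions of Navier--Stokes equations, arXiv:1511.03523.

\bibitem{HM2} L. T. Hoang and V. R. Martinez, Asymptotic expansion for solutions of the Navier--Stokes equations with non-potential body forces, arXiv:1707.07829.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{MP} C. Morosi and L. Pizzocchero, On approximate solutions of semilinear evolution equations II. Generalizations, and applications to Navier--Stokes equations, arXiv:0709.1670.

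\bibitem{Serrin} J. Serrin, The initial value problem for the Navier--Stokes equations, in \emph{Nonlinear Problems}, Univ. of Wisconsin Press, Madison, 1963, 69--98.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, Philadelphia, 1995.

\end{thebibliography}

\end{document}
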